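# THE COMMUNICATION COST OF NONPARAMETRIC HETEROGENEITY TESTING: A SQUARE-ROOT LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $s$ machines holds $n$ observations from its own sub-population. We test whether a varying coefficient is the same in all of them, using on average $b$ bits per machine, and determine the minimax separation rate over arbitrary interactive protocols. For Sobolev balls the rate has three regimes, and our bounds match up to constants once $b$ exceeds an at most logarithmic threshold. For general kernels they match up to a logarithmic factor in the budget. The answer depends on whether intermediate results can be broadcast. Without broadcasting, interaction does not improve the rate. With it, one round of feedback can save a factor $\sqrt s$ in communication, and no protocol saves more. The lower bound rests on a dimension-free inequality for the Fisher information of a multiparty transcript.

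*MSC 2020 subject classifications:* Primary 62G10; secondary 62C20, 68Q11.

**1. Introduction.** An analyst whose data are stored at many sites must decide whether the sites can be pooled. The decision usually has to be made before the data are moved, so it should require little communication. This paper determines how little.

We work with the varying coefficient model of Lu, Cheng and Liu (2016). Machine $j$ holds $n$ independent observations from

$$Y=g(X)+Z\beta_j(X)+\varepsilon,\qquad j=1,\dots,s, \tag{1.1}$$

and $N=ns$. Writing $\bar\beta=s^{-1}\sum_j\beta_j$, we test

$$H_0:\beta_1=\dots=\beta_s\quad\text{against large values of}\quad \Delta=\frac1s\sum_{j=1}^s\|\beta_j-\bar\beta\|_{L^2}^2. \tag{1.2}$$

If the common value of the $\beta_j$ were known, each machine could report a single goodness-of-fit statistic. It is unknown, so the machines must be compared with one another.

Lu, Cheng and Liu proposed a two-step likelihood ratio test for (1.2), which first aggregates an estimate and then uses it locally. Their optimal rates require $s$ to be large enough, an effect they call the blessing of aggregation. Zhao, Cheng and Liu (2016) treat the corresponding parametric hypothesis. These works do not count bits, and they leave open whether a second step, or many sub-populations, is ever necessary.

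We allow a total of $B=sb$ bits and consider two kinds of interactive protocol. In a *point-to-point* protocol, the machines talk privately to a coordinator. In a *broadcast* protocol, everyone hears every message. Put $\ell=1$ in the first case and $\ell=\sqrt s$ in the second. For coefficients of Sobolev smoothness $m$, we prove that the smallest detectable $\Delta$ has order

$$(n\sqrt s)^{-\frac{4m}{4m+1}}+(N\sqrt b)^{-\frac{2m}{2m+1}}+(n\ell)^{-\frac{2m}{2m+1}}\sqrt{\frac{\ell}{sb}}. \tag{1.3}$$

The first term is the classical rate for pooled data, of the type found by Ingster (1993). The other two are the price of communication. There are three main consequences.

(a) Point-to-point interaction does not help. A test with no feedback attains the rate.

(b) Broadcasting helps polynomially, and two steps suffice. The saving in bits can be of order $\sqrt s$, and no number of rounds makes it larger.

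(c) Under a bit budget, many sub-populations are necessary. For cubic splines and a bounded number of broadcast bits per machine, the pooled rate is attainable if and only if $s\gtrsim n^{16/37}$.

The closest minimax theory is that of Szabó, Vuursteen and van Zanten (2023), who study nonparametric testing with $b$ bits per machine. Acharya, Canonne and Tyagi (2020) and Canonne and Nimitt (2026) study finite-dimensional versions. In these papers the null is simple, all machines observe the same signal, and messages are sent simultaneously. Andoni, Malkin and Nosatzki (2019) test equality of two discrete distributions held by two parties. Butucea, Rohde and Steinberger (2023) show that feedback improves the estimation of a quadratic functional under local privacy.

Our lower bound concerns estimation of a correlation. For two parties, Hadar, Liu, Polyanskiy and Shayevitz (2019) showed that the Fisher information is at most of the order of the number of bits exchanged. This implies the Gap-Hamming theorem of Chakrabarti and Regev (2012). Woodruff and Zhang (2012) prove multiparty bounds for second moments, and Barnes and Özgür (2021) bound the Fisher information of transcripts of independent samples. For $s$ parties, a direct extension of the two-party inequality gives $s$ units of information per bit. We show that the correct order is $\sqrt s$ when the correlation is bounded away from zero and one. To our knowledge, this inequality and the rate (1.3) are new.

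Section 2 defines the function classes and protocols. Section 3 states the assumptions and constructs the tests. Section 4 contains the main theorems, and Section 5 gives examples. All proofs are in the appendices.

**Notations:** We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm of a matrix. A level $\alpha\in(0,1)$ is fixed. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\alpha$ and on constants named in the assumptions. Throughout, $s\ge2$, $n\ge4$ and $b\ge1$.

**2. Background.**

2.1. *Reproducing Kernel Hilbert Space.* Let a kernel have eigenvalues $\mu_1\ge\mu_2\ge\dots\ge0$, with $\mu_1>0$, and eigenfunctions $\phi_k$ that are orthonormal in $L^2(\mathbb P_X)$. The unit ball of its Hilbert space is

$$\mathcal B=\Big\{\sum_k\theta_k\phi_k:\ \sum_k\theta_k^2/\mu_k\le1\Big\}.$$

We write $\theta_j=(\theta_{jk})_k$ for the coefficients of $\beta_j$.

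2.2. *Communication Protocols.* All parties share a random seed that is independent of the data. Any private randomness may be included in the seed. A protocol with budget $B$ runs for at most $B$ steps.

**Broadcast ($\ell=\sqrt s$).** At each step, the seed and the bits written so far select a machine. It writes one public bit, which may depend on its data, the seed and all earlier bits.

**Point-to-point ($\ell=1$).** At each step, a coordinator who holds no data selects a machine, sends it one bit and receives one bit. The coordinator remembers everything. A machine sees only its data, the seed and its own exchanges.

A machine may speak any number of times. The decision is a function of the seed and the transcript $\Pi$. A point-to-point protocol is in particular a broadcast protocol.

The risk of a test at separation $\Delta_0$ is its largest type I error plus its largest type II error over $\Delta\ge\Delta_0$. Let $\Delta^*_\ell(b)$ be the infimum of those $\Delta_0$ at which some protocol of type $\ell$ with budget $sb$ has risk at most $\alpha$.

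**3. Two-Step Testing.**

3.1. *Model Assumptions.*

**Assumption 3.1** (Model). The variables $X,Z,\varepsilon$ are independent, with the same laws on all machines. Also $\mathbb EZ=0$, $\mathbb EZ^2=1$, $|Z|\le c_z$ and $\varepsilon\sim N(0,1)$. The parameters satisfy $\sup|g|\le1$ and $\beta_1,\dots,\beta_s\in\mathcal B$.

**Assumption 3.2** (Kernel). We have $\sup_{k,x}|\phi_k(x)|\le c_\phi$ and $\sum_k\mu_k\le c_\mu$.

**Assumption 3.3** (Range of $s$). There is an integer $1\le d_0\le c_0n/\log N$ with $\mu_{d_0+1}\le\sqrt{d_0}/(n\sqrt s)$. Here $c_0\le1$ is a small constant depending on $\alpha,c_z,c_\phi$.

The first two assumptions follow Lu, Cheng and Liu (2016), with Gaussian noise and no smoothness imposed on $g$. The third says that the relevant dimension is smaller than the local sample size.

For $d\ge1$ define

$$r_d=\min\Big\{s,\ \max\Big(\ell,\ \frac d{n\mu_d}\Big)\Big\},\qquad \gamma_d=\frac d{n\sqrt{Br_d}},$$

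$$\eta^2=\eta_\ell^2(b)=\max_{d\ge1}\ \min\Big\{\mu_d,\ \frac{\sqrt d}{n\sqrt s}+\gamma_d\Big\}. \tag{3.1}$$

By Assumption 3.3, the maximum is attained at some $d\le d_0$. Let $d^*\le d_0$ be the number of eigenvalues larger than $\eta^2$. Then

$$\mu_{d^*+1}\le\eta^2,\qquad \frac{\sqrt d}{n\sqrt s}+\gamma_d\le\eta^2\quad(d\le d^*). \tag{3.2}$$

If $d^*=0$, then $\Delta\le\eta^2$ for all parameters and no test is needed. So suppose $d^*\ge1$.

3.2. *The Tests.* The square root can be anticipated as follows. Locating the common coefficient along $Q$ random directions, with $r$ machines per direction, costs about $rQ$ bits. Once the result is broadcast, every machine can measure its distance from it in all $Q$ directions and report one number. The relative error is about $1/(r\sqrt Q)+1/\sqrt{sQ}$. Subject to $rQ=B$, this is smallest at $r=\sqrt s$.

Our construction uses random sketches (Alon, Matias and Szegedy, 1999) and unbiased rounding (as in Alistarh et al., 2017). *Rounding to a grid* means moving at random to one of the two neighbouring grid points without changing the mean. An integer $z$ is sent in $O(\log(2+|z|))$ bits by a prefix code (Elias, 1975).

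Machine $j$ splits its sample in half and averages $(YZ\phi_k(X))_{k\le d^*}$ over each half. This gives two independent vectors $x_j$ and $y_j$.

For $D=1,2,4,\dots$ with $D\le d^*$, *block* $D$ consists of the coordinates $D\le k<2D$, $k\le d^*$. Put $v_D=D/n$. Call the block *low* if $v_D/\mu_D\le\ell$, and *high* otherwise. Let $q_D=s$ for low blocks of a point-to-point protocol, and $q_D=1$ in all other cases. With a large constant $Q_0$, set

$$p_D=\gamma_D/\eta^2\le1,\qquad \Lambda=\sum_Dp_D,\qquad Q_D=Q_0\big(q_D+\lceil\Lambda p_DB/r_D\rceil\big).$$

**Step 1.** (Polling) In block $D$, repeat the following $Q_D$ times independently, with all vectors restricted to the block. Draw a standard Gaussian vector $\omega$ from the seed. Sample $\lceil r_D\rceil$ machines with replacement. Each sends $\langle\omega,x_j\rangle$ rounded to $\sqrt{v_D}\,\mathbb Z$, and $\hat x$ is the average of these numbers. Obtain $\hat y$ in the same way, from the same $\omega$ and an independent sample of machines.

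**Step 2.** (Aggregation) For each repetition, define

$$\hat T_D=\begin{cases}
s^{-1}\sum_j\langle x_j,y_j\rangle-\hat x\hat y,&\text{high block},\\
(\tilde x-\hat x)(\tilde y-\hat y),&\text{low block, point-to-point},\\
s^{-1}\sum_j(\langle\omega,x_j\rangle-\hat x)(\langle\omega,y_j\rangle-\hat y),&\text{low block, broadcast}.
\end{cases} \tag{3.3}$$

In the second line, $\tilde x$ and $\tilde y$ are the rounded projections of one further machine, chosen uniformly.

Average $\hat T_D$ over the repetitions and sum over the blocks. All the sums over $j$ combine into one term $s^{-1}\sum_jt_j$, where machine $j$ can compute $t_j$. It sends $t_j$ rounded to $\sqrt s\,\eta^2\mathbb Z$. Call the resulting statistic $\hat T$.

Reject $H_0$ if $\hat T$ exceeds a large multiple of $\eta^2$, or if the budget runs out before all messages have been read. The point-to-point test uses no feedback, and the broadcast test uses one round of it.

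**Proposition 3.4.** Let Assumptions 3.1–3.3 hold, and put $L_D=\log(2+\mu_D/v_D)$. The test has risk at most $\alpha$ at separation $C\eta^2$ when its budget is

$$C\Big\{s\log(2+b)+\sum_DL_D(\Lambda p_DB+q_Dr_D)\Big\}. \tag{3.4}$$

**4. Minimax Theory.**

4.1. *Separation Rates.*

**Theorem 4.1.** Under Assumptions 3.1–3.3, for both types of protocol and every $b\ge1$,

$$\Delta_\ell^*(b)\ge c\,\eta_\ell^2(b)\qquad\text{and}\qquad\Delta_\ell^*(Cb\log^3n)\le C\eta_\ell^2(b).$$

Definition (3.1) gives $\eta^2_{\sqrt s}(b)\ge\eta_1^2(b\sqrt s)$. Thus broadcasting is never worth more than a factor $\sqrt s$ in bits, apart from the logarithm in Theorem 4.1. For polynomially decaying kernels that logarithm disappears.

**Theorem 4.2.** Let Assumptions 3.1 and 3.2 hold with $\mu_k\asymp k^{-2m}$, $m>1/2$. Fix $\tau<4m-1$, and let $2\le s\le n^\tau$ with $n$ sufficiently large. There is a constant $b_0$ such that, for $b\ge b_0(1+\ell^{-1}\log^2n)$,

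$$\Delta_\ell^*(b)\asymp(n\sqrt s)^{-\frac{4m}{4m+1}}+(N\sqrt b)^{-\frac{2m}{2m+1}}+(n\ell)^{-\frac{2m}{2m+1}}\sqrt{\frac{\ell}{sb}}.$$

The lower bound holds for every $b\ge1$.

For broadcast protocols, the theorem covers bounded $b$ as soon as $s\ge\log^4n$. The tests use the shared seed and the kernel's eigen-system. We do not address adaptation to an unknown kernel.

4.2. *Information Inequalities.* Under $\mathbb P_\rho$, let $V_1,\dots,V_s$ be jointly Gaussian, each with law $N(0,I_d)$, and with $\mathrm{Cov}(V_j,V_{j'})=\rho I_d$ for $j\ne j'$. A finite-valued variable $\Pi$ is *rectangular* if

$$\mathbb P(\Pi=\pi\mid V)=\prod_jf_{j,\pi}(V_j)$$

for some functions $f_{j,\pi}:\mathbb R^d\to[0,1]$. For a fixed seed, every transcript is rectangular: $f_{j,\pi}$ indicates that machine $j$'s answers agree with $\pi$.

Let $\mathcal I(\rho)$ be the Fisher information about $\rho$ in $\Pi$. Let $\mathsf I=I(V;\Pi)$ be the mutual information under $\mathbb P_\rho$, in nats. It is at most the entropy of $\Pi$.

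**Theorem 4.3** (Square-root law). There is an absolute constant $C$ such that, for all $s\ge2$, $d\ge1$, $0<\rho\le1/2$ and every rectangular $\Pi$,

$$\mathcal I(\rho)\le C\min\{s,\ \sqrt s+1/\rho\}\ \mathsf I .$$

**Theorem 4.4.** For a point-to-point protocol with a fixed seed and budget $B\ge s$, and for $0<\rho\le1/4$,

$$\mathcal I(\rho)\le C\min\{s,\ 1/\rho\}\,B.$$

To prove Theorem 4.3, we bound the curvature of the log-likelihood one transcript at a time. This is in the spirit of the rectangle argument of Chakrabarti and Regev (2012). The new step is to split $\mathbb R^d$, depending on the transcript, according to whether the common component has been learned with precision above or below $\sqrt s$. We identify the split by conditioning on $\sqrt s$ random machines. Conditioning on a random subset is a familiar device; see Raghavendra and Tan (2012).

**5. Examples.**

5.1. *Smoothing Spline Regression.* Take uniform $X$ and the trigonometric basis, so that Theorem 4.2 applies. Let $a=4m/\{(2m+1)(4m+1)\}$. Comparing the terms of (1.3) shows that the pooled rate is attained exactly when

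$$b\gtrsim\frac{(n\sqrt s)^{2/(4m+1)}}s+\begin{cases}s^{-1/(4m+1)}n^a,&\text{point-to-point},\\ s^{-1/2}(n\sqrt s)^a,&\text{broadcast},\end{cases}$$

within the range of $b$ covered by that theorem.

For $m=2$, a bounded number of broadcast bits per machine suffices if and only if $s\gtrsim n^{16/37}$. Point-to-point protocols need $s\gtrsim n^{8/5}b^{-9}$. Between these thresholds, aggregating first and testing second is polynomially better than every point-to-point protocol with the same bounded $b$.

5.2. *Finite Rank Kernels.* Let $\mu_k=1/d_0$ for $k\le d_0$ and $\mu_k=0$ afterwards, where $d_0\le\min(\sqrt n,c_0n/\log N)$. Then $r_d=\ell$ for $d\le d_0$, and

$$\eta^2\asymp\frac{d_0}{n\sqrt{s\min(d_0,\ell b)}}.$$

Up to logarithmic factors, the pooled rate costs $d_0$ bits per machine without broadcasting, and $1+d_0/\sqrt s$ bits with it.

## APPENDIX A: PROOFS OF THE INFORMATION INEQUALITIES

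We discard transcripts of probability zero. If $f:\mathbb R^d\to[0,1]$ is not almost everywhere zero, all derivatives of the logarithm of a nondegenerate Gaussian smoothing of $f$ have polynomial growth. This justifies the differentiations and integrations by parts below. No growth constant enters our bounds.

**A.1. A regular noise level.** Realize $V_j=\Theta+\mathcal W_j(1-\rho)$, where $\Theta\sim N(0,\rho I)$ and the $\mathcal W_j$ are Brownian motions, all independent. For $t\in[1/8,1/4]$, put

$$M_j=\Theta+\mathcal W_j(1-\rho-t),\qquad u_j(x)=\log\int f_{j,\Pi}(x+\sqrt t\,\zeta)\,N(0,I)(d\zeta),$$

and let $a_j=\nabla u_j(M_j)$ and $H_j=\nabla^2u_j(M_j)$.

**Lemma A.1.** For some $t\in[1/8,1/4]$, we have $H_j\succeq-8I$, $\mathbb E\langle a_j,a_{j'}\rangle=0$ for $j\ne j'$, and

$$\sum_j\mathbb E|a_j|^2\le16\,\mathsf I,\qquad\sum_j\mathbb E\|H_j\|^2\le128\,\mathsf I .$$

PROOF. Given $(M,\Pi)$, the $V_j$ are independent, with densities proportional to $f_{j,\Pi}(v)e^{-|v-M_j|^2/2t}$. Hence

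$$a_j=t^{-1}\mathbb E[V_j-M_j\mid M,\Pi],\qquad H_j=t^{-2}\mathrm{Cov}(V_j\mid M,\Pi)-t^{-1}I.$$

The bound on $H_j$ follows. Conditional independence gives $\mathbb E\langle a_j,a_{j'}\rangle=t^{-2}\mathbb E\langle V_j-M_j,V_{j'}-M_{j'}\rangle=0$.

The relative entropy of the conditional law of $V_j$ with respect to $N(M_j,tI)$ is at least $t|a_j|^2/2$. The expected sum of these entropies is $I(V;\Pi\mid M)\le\mathsf I$. This proves the bound on the $a_j$ for every $t$.

Given $(\Theta,\Pi)$, the process $M_j$, run with $t$ decreasing, is a Brownian motion with drift $a_j$ (Föllmer, 1985). Since $\partial_tu_j=(\mathrm{tr}\nabla^2u_j+|\nabla u_j|^2)/2$, Itô's formula shows that $a_j$ is a martingale with diffusion matrix $H_j$. Therefore

$$\int_{1/8}^{1/4}\sum_j\mathbb E\|H_j\|^2\,dt\le\sum_j\mathbb E|a_j|^2\Big|_{t=1/8}\le16\,\mathsf I.$$

Choose $t$ at which the integrand is at most its average. □

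**A.2. Proof of Theorem 4.3.** Fix this $t$ and put $\kappa=1-\rho-t\in[1/4,1]$.

*Step 1: perturbing a subset of machines.* Let $G\subset\{1,\dots,s\}$ have size $\nu$, and let $J$ be its complement. Perturb the model by giving the increments $V_j-M_j$, $j\in J$, pairwise covariance $\epsilon I$. Let $\mathcal I_G$ be the Fisher information at $\epsilon=0$ in $(\Pi,M_G)$. The law of $M_G$ does not depend on $\epsilon$, so

$$\mathcal I_G=-\mathbb E\,(\log p)''(0),\qquad p(\epsilon)=\mathbb P_\epsilon(\Pi=\pi\mid M_G), \tag{A.1}$$

where $\pi$ is the observed transcript. Note that $\mathcal I(\rho)=\mathcal I_\emptyset$.

Fix $(\pi,M_G)$. Given $M_G$ alone, $\Theta\sim N(\theta_0,\lambda^{-1}I)$ for some $\theta_0$, where $\lambda=1/\rho+\nu/\kappa$. Let $P$ be any orthogonal projection of rank $k$, and put $A=I-P$. The perturbed conditional law of $(V_j)_{j\in J}$ is that of $\theta+z_j+\zeta_j$, where the following are independent:

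- $\theta\sim N(\theta_0,\lambda^{-1}I+\epsilon P)$;
- the vectors $z_j\sim N(0,\kappa I-\epsilon P)$;
- a centered Gaussian family $(\zeta_j)$ with variances $tI$ and pairwise covariances $\epsilon A$.

Indeed, the variances do not change, and the pairwise covariances increase by $\epsilon P+\epsilon A=\epsilon I$.

Up to a factor free of $\epsilon$, we can therefore write $p(\epsilon)=\int e^{U}d\theta\,dz$ with $U=U_1+U_2$. Here $U_1$ is the log-density of $(\theta,z)$, and

$$U_2=\log\mathbb E_\zeta\prod_{j\in J}f_{j,\pi}(\theta+z_j+\zeta_j).$$

Let $\mathbb E_*$ denote expectation given $(\Pi,M_G)$ in the unperturbed model. Under it, $(\Theta,(M_j-\Theta)_{j\in J})$ has density proportional to $e^U$, whatever the choice of $P$. Using dots for derivatives at $\epsilon=0$,

$$(\log p)''(0)=\mathbb E_*(\ddot U_1+\ddot U_2)+\mathrm{Var}_*(\dot U). \tag{A.2}$$

In Steps 2–4, all sums over machines run over $J$. Put $a=\sum_ja_j$, $H=\sum_jH_j$ and $w_j=A(a-a_j)$. At $\epsilon=0$,

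$$\nabla_\theta U=a-\lambda(\theta-\theta_0),\qquad\nabla_\theta^2U=H-\lambda I.$$

*Step 2: the curvature.* Write $\nabla_j$ for the gradient in $z_j$. The heat equation gives

$$\partial_\epsilon U_2=\sum_{j<j'}\big\{\nabla_j^{T}A\nabla_{j'}U_2+\langle\nabla_jU_2,A\nabla_{j'}U_2\rangle\big\}.$$

At $\epsilon=0$, $U_2=\sum_ju_j(\theta+z_j)$. Hence $\dot U_2=\sum_{j<j'}\langle a_j,Aa_{j'}\rangle$ and $\nabla_j\dot U_2=H_jw_j$. Differentiating the equation once more yields

$$\ddot U_2=\tfrac12\|AHA\|^2-\tfrac12\sum_j\|AH_jA\|^2+\sum_j\langle H_jw_j,w_j\rangle. \tag{A.3}$$

Take $G=\emptyset$ and $P=0$ for a moment, and drop the variance in (A.2). Lemma A.1 gives

$$\mathcal I(\rho)\le\tfrac12\sum_j\mathbb E\|H_j\|^2+8\sum_j\mathbb E|a-a_j|^2\le Cs\,\mathsf I.$$

This is the first bound of the theorem. It also proves the second when $s\le3$.

*Step 3: using the variance.* Return to general $G$ and $P$. Put $\xi=Aa$ and $\psi=\mathrm{div}_\theta\,\xi+\langle\xi,\nabla_\theta U\rangle$. Integration by parts gives $\mathbb E_*[\psi F]=-\mathbb E_*\langle\xi,\nabla_\theta F\rangle$ for smooth $F$ of polynomial growth. In particular $\mathbb E_*\psi=0$. The Jacobian of $\xi$ in $\theta$ is $AH$, so a second integration by parts gives

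$$\mathbb E_*\psi^2=\mathbb E_*\big\{\|AHA\|^2+\langle(\lambda I-H)\xi,\xi\rangle\big\}.$$

The function $\dot U_1$ depends on $\theta$ only through $P\theta$, so $\langle\xi,\nabla_\theta\dot U_1\rangle=0$. Therefore

$$\mathrm{Var}_*(\dot U)\ge2\mathbb E_*[\psi\dot U]-\mathbb E_*\psi^2=-2\sum_j\mathbb E_*\langle H_jw_j,\xi\rangle-\mathbb E_*\psi^2.$$

Add this to the expectation of (A.3). The terms in $w_j$ and $\xi$ complete a square, and

$$\sum_j\langle H_j(w_j-\xi),w_j-\xi\rangle=\sum_j\langle H_jAa_j,Aa_j\rangle\ge-8\sum_j|a_j|^2.$$

It remains to treat $U_1$. Direct differentiation gives

$$-\ddot U_1\le\lambda^3|P(\theta-\theta_0)|^2+\kappa^{-3}\sum_j|Pz_j|^2.$$

Integration by parts gives $\lambda\mathbb E_*|P(\theta-\theta_0)|^2=k+\mathbb E_*\langle P(\theta-\theta_0),a\rangle$. By Young's inequality,

$$\lambda^3\mathbb E_*|P(\theta-\theta_0)|^2\le2\lambda^2k+\lambda\mathbb E_*|a|^2.$$

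The same argument in $z_j$ gives $\kappa^{-3}\mathbb E_*|Pz_j|^2\le32k+4\mathbb E_*|a_j|^2$. Combining these bounds,

$$-(\log p)''(0)\le(2\lambda^2+32s)k+\mathbb E_*\Big\{\tfrac12\|AHA\|^2+2\lambda|a|^2+\sum_j\big(\tfrac12\|H_j\|^2+12|a_j|^2\big)\Big\}. \tag{A.4}$$

*Step 4: choosing $P$.* Let $\bar H=\mathbb E_*H$, and let $e$ be a unit eigenvector of $\bar H$ with eigenvalue $h$. Integration by parts gives

$$\mathbb E_*\langle e,\nabla_\theta U\rangle^2=\lambda-h,\qquad\mathbb E_*[\langle e,\nabla_\theta U\rangle\langle e,a\rangle]=-h.$$

By Cauchy–Schwarz, $h^2\le(\lambda+|h|)\,\mathbb E_*\langle e,a\rangle^2$. Hence $\min(h^2,\lambda^2)\le2\lambda\,\mathbb E_*\langle e,a\rangle^2$.

Let $P$ project onto the eigenvectors with $|h|>\lambda$. Summing over an eigenbasis,

$$\lambda^2k+\|A\bar HA\|^2\le2\lambda\,\mathbb E_*|a|^2.$$

Also $\mathbb E_*\|AHA\|^2\le\|A\bar HA\|^2+\mathbb E_*\|H-\bar H\|^2$, and $\mathbb E|a|^2\le16\,\mathsf I$ by Lemma A.1. Thus (A.1) and (A.4) give

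$$\mathcal I_G\le C(1+\lambda+s/\lambda)\,\mathsf I+\mathbb E\|H-\bar H\|^2. \tag{A.5}$$

*Step 5: choosing $G$.* Let $s\ge4$, and draw $G$ uniformly among the sets of size $\nu=\lfloor\sqrt s\rfloor$. The matrix $\hat H=\frac{s-\nu}\nu\sum_{i\in G}H_i$ is a function of $(\Pi,M_G)$, and

$$H-\hat H=\sum_{j=1}^sH_j-\frac s\nu\sum_{i\in G}H_i.$$

A conditional mean is the best predictor. The variance bound for sampling without replacement therefore gives

$$\mathbb E_G\mathbb E\|H-\bar H\|^2\le\mathbb E_G\mathbb E\|H-\hat H\|^2\le\frac s\nu\sum_{j=1}^s\mathbb E\|H_j\|^2\le C\sqrt s\;\mathsf I .$$

Since $\nu\le\lambda\le1/\rho+4\nu$, (A.5) yields $\mathbb E_G\mathcal I_G\le C(\sqrt s+1/\rho)\,\mathsf I$.

Finally, the score of $\Pi$ is linear in the perturbation of the covariance matrix of $V$. A given pair of machines lies in $J$ with probability

$$\chi=\frac{(s-\nu)(s-\nu-1)}{s(s-1)}\ge\frac16.$$

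So the average over $G$ of the scores for $\epsilon$ is $\chi$ times the score for $\rho$. Jensen's inequality gives $\mathcal I(\rho)\le36\,\mathbb E_G\mathcal I_G$, which completes the proof. □

**A.3. Proof of Theorem 4.4.** The bound $CsB$ follows from Theorem 4.3. For the other bound, we condition on the common component, as in Bar-Yossef et al. (2004). We then reduce to one machine against the rest, as in Phillips, Verbin and Zhang (2012).

Write $V_j=\varrho_jW+(1-\varrho_j^2)^{1/2}\zeta_j$, with independent standard Gaussian vectors $W,\zeta_j$ and with $\varrho_j=\sqrt\rho$. Let $\psi_j$ be the score of $(W,V_j)$ for $\varrho_j$, and put $\bar\psi_j=\mathbb E[\psi_j\mid W,\Pi]$.

The $V_j$ are independent given $W$, and remain so given $(W,\Pi)$. Hence $\mathbb E\bar\psi_j\bar\psi_{j'}=\mathbb E\psi_j\psi_{j'}=0$ for $j\ne j'$. It follows that

$$\mathcal I(\rho)\le\frac1{4\rho}\sum_j\sigma_j^2,\qquad\sigma_j^2=\mathbb E\bar\psi_j^2.$$

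Let $\Pi_j$ be the record of the exchanges with machine $j$, and let $B_j$ be their number. The indicator $f_{j,\pi}$ depends on $\pi$ only through this record. So $\bar\psi_j$ is a function of $(W,\Pi_j)$.

Suppose $\sigma_j>0$. Let $K_j$ be the integer nearest to $\bar\psi_j/\sigma_j$, truncated at a level so large that $\mathbb E(\bar\psi_j-\sigma_jK_j)^2\le\frac49\sigma_j^2$. Since $\mathbb EK_j^2\le9/4$, its entropy is bounded by an absolute constant. The entropy of $\Pi_j$ is at most $C(1+\mathbb EB_j)$.

Now keep the function defining $K_j$ fixed, and vary only $\varrho_j$. Integrating out the other machines shows that $(\Pi_j,K_j)$ is rectangular for the pair $(V_j,W)$, whose correlation is $\varrho_j\le1/2$. Its score is $\mathbb E[\bar\psi_j\mid\Pi_j,K_j]$, whose second moment is at least $\frac59\sigma_j^2$. Theorem 4.3 with two parties gives $\sigma_j^2\le C(1+\mathbb EB_j)$. Summing over $j$ gives $\sum_j\sigma_j^2\le C(s+B)\le 2CB$. □

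## APPENDIX B: PROOF OF THE LOWER BOUND IN THEOREM 4.1

Fix $d\le d_0$ and a constant $\delta>0$ that is small compared with $1-\alpha$. Take $g=0$ and $\beta_j=\sum_{k\le d}\theta_{jk}\phi_k$. Then $|\theta_j|^2\le\mu_d$ implies $\beta_j\in\mathcal B$.

**B.1. Reduction to Gaussian vectors.** Suppose machine $j$ holds $U_j\sim N(\theta_j,\sigma^2I_d)$, with $\sigma^2\le1/(2n)$ known. It draws covariates from the seed and forms the $n\times d$ matrix $\mathbf D_j=(Z_i\phi_k(X_i))$. If $\mathbf D_j^T\mathbf D_j\preceq2nI$, then

$$\mathbf D_jU_j+(I-\sigma^2\mathbf D_j\mathbf D_j^T)^{1/2}\zeta,\qquad\zeta\sim N(0,I_n),$$

has exactly the conditional law of the responses in (1.1).

The rows of $\mathbf D_j$ are independent, with second moment matrix $I$ and squared norm at most $c_z^2c_\phi^2d$. By the matrix Chernoff bound (Tropp, 2012, Theorem 1.1), the condition fails on some machine with probability at most $sd\,(e/4)^{n/(c_z^2c_\phi^2d)}$. This is at most $\delta$ when $c_0$ is small.

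Any test in (1.1) thus gives a test based on the $U_j$, with the same protocol and budget. Each error probability increases by at most $\delta$.

**B.2. The pooled-data term.** This is the classical argument. Take $\sigma^2=1/(2n)$, and let $\theta=0$ under the null. Under the alternative, let $\theta_{2i-1,k}=-\theta_{2i,k}=\pm h$ with independent fair signs. Set $\theta_s=0$ if $s$ is odd. Choose

$$dh^2=c\min\{\mu_d,\sqrt d/(n\sqrt s)\}.$$

Then $\Delta\ge\frac23dh^2$. The chi-square divergence between the two laws of $(U_j)$ is

$$\cosh(4nh^2)^{d\lfloor s/2\rfloor}-1\le e^{4c^2}-1.$$

For small $c$, no test has risk at most $\alpha$. Hence $\Delta^*_\ell(b)\gtrsim\min\{\mu_d,\sqrt d/(n\sqrt s)\}$.

**B.3. The communication term.** For small constants $c_1\le1/4$ and $c_2\le1/2$, put

$$\rho_0=c_1\min\{1,n\mu_d/d\},\qquad\epsilon=c_2\min\{\rho_0,(Br_d)^{-1/2}\},\qquad\sigma^2=\frac{1-\rho_0}{2n}.$$

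Under the null, let $\theta_j=\Theta/\sqrt{2n}$ with $\Theta\sim N(0,\rho_0I)$. Under the alternative, let

$$\theta_j=(\Theta'+\sqrt\epsilon\,\xi_j)/\sqrt{2n},\qquad\Theta'\sim N(0,(\rho_0-\epsilon)I),$$

with independent standard Gaussian $\xi_j$. The vectors $V_j=\sqrt{2n}\,U_j$ then have laws $\mathbb P_{\rho_0}$ and $\mathbb P_{\rho_0-\epsilon}$, respectively.

Fix the seed. Theorems 4.3 and 4.4 give $\mathcal I(\rho)\le Cc_1^{-1}Br_d$ on $[\rho_0-\epsilon,\rho_0]$. The total variation distance between the two laws of the transcript is therefore at most

$$\frac12\int_{\rho_0-\epsilon}^{\rho_0}\sqrt{\mathcal I(\rho)}\,d\rho\le Cc_2/\sqrt{c_1}.$$

This bound persists after averaging over the seed.

One modification keeps all $s$ coefficients in $\mathcal B$. If $s\ge\max(d,2/\delta)$, replace the coordinates of the $\xi_j$ by independent fair signs. Their first three moments agree with the Gaussian ones. By the Hermite expansion, the chi-square divergence between the two noisy versions of a coordinate is at most $C\epsilon^4$. The law of $V$ thus changes in total variation by at most $C\sqrt{sd}\,\epsilon^2\le Cc_2^2$, because $\epsilon^2\le c_2^2/s$.

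In both cases, with probability at least $1-2\delta$,

$$\max_j|\xi_j|^2\le C_\delta d,\qquad\sum_j|\xi_j-\bar\xi|^2\ge c_\delta sd.$$

For signs, this follows from $\mathbb E|\bar\xi|^2=d/s$ and Markov's inequality. For Gaussian vectors, it follows from chi-square tail bounds, since then $s<\max(d,2/\delta)$.

By Markov's inequality for $\Theta$ and $\Theta'$, under either prior and with probability at least $1-3\delta$, all $j$ satisfy

$$|\theta_j|^2\le C_\delta'\rho_0d/n\le C'_\delta c_1\mu_d.$$

Under the alternative prior we have, on the same event,

$$\Delta\ge\frac{c_\delta\epsilon d}{2n}\ge\frac{c_\delta c_1c_2}2\min\{\mu_d,\gamma_d\}.$$

Choose $c_1$ with $C'_\delta c_1\le1$. Then choose $c_2$ so that the total variation bounds sum to at most $\delta$. At this separation, every test has risk at least $1-9\delta>\alpha$.

Combining this with Section B.2 and maximizing over $d\le d_0$ proves $\Delta_\ell^*(b)\ge c\eta^2$. □

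## APPENDIX C: PROOFS OF THE UPPER BOUNDS

**C.1. Proof of Proposition 3.4.** We first analyze the test without a budget limit.

*The pooled statistic.* The assumptions imply that $g$ and the $\beta_j$ are uniformly bounded. Hence $x_j$ and $y_j$ have mean $(\theta_{jk})_{k\le d^*}$ and covariance at most $(C/n)I$.

Let $\Delta_D$ be the part of $\Delta$ in block $D$, and put $\Delta'=\sum_D\Delta_D$. By (3.2), $\Delta-\Delta'\le\mu_{d^*+1}\le\eta^2$. Define

$$\mathbf C=s^{-1}\sum_j(x_j-\bar x)(y_j-\bar y)^T,\qquad T=\mathrm{tr}\,\mathbf C,$$

and let $\mathbf C_D$ be the diagonal block of $\mathbf C$ for block $D$.

Write $\delta_j,e_j,e_j'$ for the first $d^*$ coordinates of $\theta_j-\bar\theta$, $x_j-\theta_j$ and $y_j-\theta_j$. Then

$$s\mathbf C=\sum_j\delta_j\delta_j^T+\sum_j\big(\delta_j{e'_j}^T+e_j\delta_j^T\big)+\sum_{j,j'}\big(1_{j=j'}-s^{-1}\big)e_j{e'_{j'}}^T.$$

The random summands are centered and mutually uncorrelated. Consequently $\mathbb ET=\Delta'$, and by (3.2),

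$$\mathrm{Var}\,T\lesssim\frac{\Delta'}{ns}+\frac{d^*}{n^2s}\lesssim\eta^2\Delta'+\eta^4,\qquad\mathbb E\|\mathbf C_D\|^2\lesssim\Delta_D^2+\frac{v_D^2}s. \tag{C.1}$$

*One repetition.* Restrict all vectors to block $D$. Given the data and $\omega$, the polls $\hat x$ and $\hat y$ are independent. The first has mean $\langle\omega,\bar x\rangle$ and variance at most

$$r_D^{-1}\Big(s^{-1}\sum_j\langle\omega,x_j-\bar x\rangle^2+v_D\Big),$$

and the same holds for the second with $y$ in place of $x$. Thus each line of (3.3) has conditional mean $\mathrm{tr}\,\mathbf C_D$ given the data. We claim that

$$\mathbb E\,\mathrm{Var}(\hat T_D\mid\text{data})\lesssim v_D^2/r_D^2+q_D\Delta_D^2. \tag{C.2}$$

We use three facts:

- the two half-samples are independent;
- $\mathbb E|x_j-\bar x|^2\le|\delta_j|^2+Cv_D$;
- $\mathbb E[F_1(\omega)F_2(\omega)]\le3\,\mathbb EF_1\,\mathbb EF_2$ when each $F_i$ is a nonnegative quadratic form plus a nonnegative constant.

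In a high block, $\Delta_D\le\mu_D\le v_D/r_D$ and $r_D\le s$. Hence

$$\mathbb E(\hat x\hat y)^2\lesssim\big(\mu_D+v_D/s+(\Delta_D+v_D)/r_D\big)^2\lesssim v_D^2/r_D^2.$$

In a low point-to-point block, $r_D=1$ and

$$\mathbb E\hat T_D^2\lesssim s^{-1}\sum_j(|\delta_j|^2+\Delta_D+v_D)^2\lesssim s\Delta_D^2+v_D^2.$$

In a low broadcast block, $r_D=\sqrt s$ and

$$\hat T_D=\omega^T\mathbf C_D\omega+(\hat x-\langle\omega,\bar x\rangle)(\hat y-\langle\omega,\bar y\rangle).$$

Its expected conditional variance is at most $2\mathbb E\|\mathbf C_D\|^2+C(\Delta_D+v_D)^2/s$. Now (C.1) completes the proof of (C.2).

*Error probabilities.* The choice of $Q_D$ gives

$$\sum_D\frac{v_D^2}{r_D^2Q_D}\le\sum_D\frac{\gamma_D^2}{\Lambda p_D}=\eta^4. \tag{C.3}$$

Rounding the $t_j$ adds variance at most $\eta^4$. Therefore

$$\mathbb E(\hat T-\Delta')^2\le C\big(\eta^4+\eta^2\Delta'+\Delta'^2/Q_0\big).$$

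Reject when $\hat T>C_1\eta^2$. For large $C_1$ and $Q_0$, Chebyshev's inequality bounds both error probabilities by $\alpha/3$ at separation $(2C_1+1)\eta^2$.

*Communication under $H_0$.* In block $D$, the projections satisfy $\mathbb E\langle\omega,x_j\rangle^2\le\mu_D+Cv_D$. By Jensen's inequality, each costs $O(L_D)$ bits in expectation. There are $O(r_DQ_D)$ of them, which accounts for the sum in (3.4).

It remains to bound $t_j$. Let $D'$ be the first high block, if there is one. Then

$$\mu_{D'}\le v_{D'}/r_{D'}\le\sqrt B\,\gamma_{D'}\le\sqrt B\,\eta^2.$$

The high blocks contribute to $t_j$ a term with second moment at most

$$C(\mu_{D'}^2+\mu_{D'}/n+d^*/n^2)\lesssim B\eta^4.$$

The low broadcast blocks contribute a term whose conditional mean given the data is $\langle x_j-\bar x,y_j-\bar y\rangle$, restricted to those blocks. Under $H_0$ this has second moment $O(d^*/n^2)=O(s\eta^4)$. The expected conditional variance of that term is at most $C\sum_{D\text{ low}}v_D^2/Q_D\lesssim s\eta^4$, by (C.3).

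Hence $\mathbb Et_j^2\lesssim b\cdot s\eta^4$, and each rounded $t_j$ costs $O(\log(2+b))$ bits in expectation.

By Markov's inequality, the budget (3.4) runs out under $H_0$ with probability at most $\alpha/3$ when $C$ is large. Rejecting in that event cannot reduce power. □

**C.2. The upper bound in Theorem 4.1.** There are $O(\log n)$ blocks. Moreover $\Lambda\lesssim\log n$, $L_D\lesssim\log n$, $p_D\le1$ and $q_Dr_D\le s$. So (3.4) is $O(sb\log^3n)$. □

**C.3. Proof of Theorem 4.2.** Assumption 3.3 holds with $d_0\asymp(n\sqrt s)^{2/(4m+1)}$, because $\tau<4m-1$. Put $D_1=(n\ell)^{1/(2m+1)}$ and $\gamma_*=D_1^{-2m}\sqrt{\ell/B}\le D_1^{-2m}$. The definition of $r_d$ gives

$$\gamma_d\asymp\frac d{N\sqrt b}+\gamma_*\min\big\{d/D_1,\ (d/D_1)^{1/2-m}\big\}. \tag{C.4}$$

Balancing $\mu_d$ against $\sqrt d/(n\sqrt s)$ gives the first term of (1.3). Balancing it against $d/(N\sqrt b)$ gives the second. The last term of (C.4) is largest at $d\asymp D_1$, where it is of order $\gamma_*$, the third term. Thus $\eta^2$ has the order of (1.3), and the lower bound follows from Theorem 4.1.

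For the upper bound, we estimate (3.4). Summing (C.4) over dyadic $D\le d^*$ gives

$$\sum_D\gamma_D\lesssim d^*/(N\sqrt b)+\gamma_*\lesssim\eta^2,$$

so $\Lambda\lesssim1$. Next, $L_D\lesssim1+\log_+(D_1/D)$, and $p_D\lesssim D/D_1$ for $D\le D_1$. Hence $\sum_DL_Dp_D\lesssim1$.

In low blocks $q_Dr_D=s/\ell$, so they contribute $O(s\ell^{-1}\log^2n)$ to $\sum_DL_Dq_Dr_D$.

In high blocks $L_D\lesssim1$, and $r_D$ grows geometrically until it reaches $s$. It equals $s$ only when $D\gtrsim N^{1/(2m+1)}$. Since $d^*\lesssim(N\sqrt b)^{1/(2m+1)}$, the high blocks contribute $O(s\log(2+b))$.

Thus (3.4) is at most $C_2sb$, for some constant $C_2\ge1$, whenever $b\ge1+\ell^{-1}\log^2n$. Apply this with $b/C_2$ in place of $b$. That changes (1.3) by at most a constant factor, and proves the theorem with $b_0=C_2$. □
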